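# Fields of moduli of point sets on the projective line: a proof by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresciani determined when a finite subset of $\mathbb P^1$ descends to a genus $0$ curve over its field of moduli, using the theory of gerbes. We give a short elementary proof of his full theorem, over every field. Apart from Galois descent, the main tool is that a conic with a divisor of odd degree has a rational point. All the counterexamples come from one explicit five-term polynomial.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$. "Prime to $p$" is no condition if $p=0$. A *conic* is a smooth, projective, geometrically connected curve of genus $0$.

Let $D\subset\mathbb P^1(\bar k)$ be a set of $n\ge3$ points. Write $k(D)$ for its field of moduli (see §2) and $G$ for its stabilizer in $\mathrm{PGL}_2(\bar k)$. The group $G$ acts faithfully on $D$, so $N=|G|$ is finite. We say that $D$ *descends to* a conic $X$ over $k(D)$ if $(X_{\bar k},D_{0,\bar k})\cong(\mathbb P^1_{\bar k},D)$ for some divisor $D_0$ on $X$.

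**Theorem 1** (Bresciani [Br1, Theorem 1]).

1. *The set $D$ descends to a conic over $k(D)$ if $G$ is not cyclic of even order prime to $p$. In particular it does so if $p=2$. It also does so if $n=6$.*
2. *If $n$ is odd or $n=4$, then $D$ descends to $\mathbb P^1_{k(D)}$.*
3. *If $p\ne2$, $\mathrm{Br}(k)[2]\ne0$ and $n\ge8$ is even, then some $D$ with $n$ points and $k(D)=k$ descends to no conic over $k$.*

We prove it in the following more precise form.

**Theorem 2.**

* **(a)** *If $D$ does not descend to $\mathbb P^1_{k(D)}$, then $G$ is cyclic of order prime to $p$, and $n$ is even and at least $6$.*
* **(b)** *If $D$ descends to no conic over $k(D)$, then moreover $N$ is even and $n=2jN+\varepsilon$ with $j\ge2$ and $\varepsilon\in\{0,2\}$.*
* **(c)** *Suppose $p\neq2$ and $\mathrm{Br}(k)[2]\ne0$. Let $m\ge 2$ be even and prime to $p$, let $j\ge2$, and let $\varepsilon\in\{0,2\}$. Then there is a set $D$ with $k(D)=k$, $N=m$ and $n=2jm+\varepsilon$ that descends to no conic over $k$.*

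Theorem 1 follows: (b) forces $n\ge8$, and (c) with $m=2$ gives every even $n\ge8$.

### Previous work

Dèbes and Emsalem [DE] showed that the quotient of a curve by its automorphism group has a canonical model over the field of moduli, and that an unramified rational point of this model gives descent. Huggins [Hu] applied this to hyperelliptic curves. Marinatto [Ma] proved Theorem 1(2) for perfect $k$ with $p\ne2$. Both go through the list of finite subgroups of $\mathrm{PGL}_2$. For such fields, Lercier, Ritzenthaler and Sijsling [LRS] computed the obstruction, and classified the counterexamples, for hyperelliptic curves with tame cyclic reduced automorphism group.

The only proof of all of Theorem 1 that I know is Bresciani's. The later papers [Br2, BY] also work with gerbes, and build on it.

### What is new

The contribution is the proof. It uses no result of the papers just cited, and replaces each technical step of [Br1] by a few elementary lines.

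| Step | In [Br1] | Here |
|---|---|---|
| $G$ is tame cyclic | Rational maps to gerbes; Riemann–Hurwitz with wild ramification and inseparable residue fields | Two orbit counts |
| Odd $N$ gives descent | Corestriction in $H^2$ of the band | A power map of the conic |
| Even $N$ obstructs descent | A non-neutral $\mu_2$-gerbe of Borne and Vistoli | $\deg\pi_*\mathcal O=1-N$ |
| Finite fields | Neutrality of gerbes over finite fields | A lift of Frobenius |
| Counterexamples | Generic divisors, with $n=8$ separate; a root stack and its fundamental gerbe | The polynomial (2) below |

Several ideas are borrowed.

* The quotient conic and Lemma 3(a) are those of [DE].
* The fact about maps of even degree behind Lemma 3(b) is known. In [LRS] it is proved with Brauer groups and traced to Witt, Poonen and Xarles.
* The orbit counts in Lemma 4 are classical, going back to Klein and Dickson.
* From [Br1] I take the parity argument on $D$, the extra involution in Lemma 5, and the plan of pulling back from a pointless conic so that an involution has small centralizer.
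* Polynomials with a twisted reciprocal symmetry like that of (2) appear in [Sh, Hu, LRS].

The exact list of pairs $(n,N)$ in Theorem 2 is a by-product. It is closely related to the classification in [LRS].

## 2. Preliminaries

Let $K\subset\bar k$ be the separable closure of $k$, and let $\Gamma=\mathrm{Gal}(K/k)=\mathrm{Aut}(\bar k/k)$. We use three standard facts.

**(A) Galois descent** [We]. Suppose $\Gamma$ acts on the field $K(t)$, extending its action on $K$, and an open subgroup fixes $t$. Then the fixed field is the function field of a conic $X$ over $k$, with $K(X)=K(t)$. Finite $\Gamma$-stable subsets of $X(K)$ are defined over $k$. So are $\Gamma$-equivariant $K$-morphisms between conics.

**(B) Odd degree.** A conic with a divisor or line bundle of odd degree is isomorphic to $\mathbb P^1_k$. Indeed, the canonical bundle has degree $-2$, so there is a line bundle of degree $1$, and Riemann–Roch applies. Over a finite field every conic is isomorphic to $\mathbb P^1$.

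**(C) Pointless conics.** If $p\ne2$ and $\mathrm{Br}(k)[2]\ne0$, there is a non-split quaternion algebra over $k$. Equivalently, some conic $u^2-av^2=bw^2$ with $a,b\in k^*$ has no $k$-point. This follows from Merkurjev's theorem, and [Be] gives an elementary proof. As in [Br1], it is used only to obtain a pointless conic for the counterexamples.

### The field of moduli

Choose the coordinate so that $0,1,\infty\in D$. The other points of $D$ generate a finite extension $L/k$, which is also the field generated by all cross-ratios of $D$. Let $\Delta$ be the group of those $\sigma\in\mathrm{Aut}(L/k)$ for which $\sigma(D)$ is projectively equivalent to $D$. Then
$$k(D)=L^\Delta .$$

For perfect $k$ this is the classical definition. Indeed, an automorphism of $\bar k/k$ that takes $D$ to an equivalent set permutes the cross-ratios, and so preserves $L$.

For arbitrary $k$ it agrees with the definition of [BV, Br1] by the residual gerbe. To see this, note that the moduli stack of our pairs is $[M_{0,n}/S_n]$. An ordering of $D$ gives a closed point of $M_{0,n}$ with residue field $L$. Its stabilizer $H\subset S_n$ has image $\Delta$ in $\mathrm{Aut}(L/k)$. So the residual gerbe is $[\operatorname{Spec}L/H]$, which is a gerbe over $L^\Delta$. Stacks play no further role.

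Consider the condition
$$D\subset\mathbb P^1(K),\quad\text{and }\sigma(D)\text{ is projectively equivalent to }D\text{ for all }\sigma\in\Gamma. \tag{$*$}$$
Since $L/L^\Delta$ is Galois with group $\Delta$, condition $(*)$ holds once we replace $k$ by $k(D)$. Conversely, if $(*)$ holds, then $L\subset K$ and $\Gamma$ acts on $L$ through $\Delta$, so $k(D)=k$.

A Möbius transformation taking three $K$-points to $K$-points is defined over $K$. So under $(*)$, the group $G$ and the equivalences in $(*)$ lie in $\mathrm{PGL}_2(K)$. We may freely change the coordinate over $K$.

## 3. The quotient conic

In §3 and §4 we replace $k$ by $k(D)$ and assume $(*)$.

The group $\mathrm{PGL}_2(K)\rtimes\Gamma$ acts on $\mathbb P^1(\bar k)$, with $e=g\sigma$ sending $z$ to $g(\sigma z)$. It acts on $K(x)$ by $(ef)(ez)=\sigma(f(z))$. Let $E$ be the stabilizer of $D$ in this group. By $(*)$ there is an exact sequence
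$$1\to G\to E\to\Gamma\to1 .$$
By a *section* we mean a splitting $s:\Gamma\to E$ with $s(\sigma)=\sigma$ on an open subgroup. By (A), a section defines a conic to which $D$ descends.

By Lüroth's theorem, $K(x)^G=K(t)$ for some $t$. The group $\Gamma=E/G$ acts on this field. The open subgroup fixing the points of $D$ and the coefficients of $t$ fixes $t$. So (A) gives a conic $C$ over $k$ and a map
$$\pi:\mathbb P^1_K\to C_K$$
of degree $N$. Its geometric fibres are the $G$-orbits, and
$$\pi(ez)=\sigma\pi(z)\qquad\text{whenever }e\in E\text{ lies over }\sigma\in\Gamma. \tag{1}$$

**Lemma 3.**

* **(a)** *If $C(k)\ne\emptyset$, then $D$ descends to $\mathbb P^1_k$.*
* **(b)** *If $N$ is even and $D$ descends to a conic $X$, then $C(k)\neq\emptyset$.*

*Proof.* (a) Suppose $k$ is infinite. Then $C\cong\mathbb P^1_k$ has a rational point that is not a branch point of $\pi$. The fibre over it is a free $G$-orbit of $K$-points, and it is $E$-stable by (1). So the stabilizer in $E$ of a point $z$ of this fibre maps bijectively onto $\Gamma$. It contains every $\sigma\in\Gamma$ that fixes $z$ and the points of $D$, so it gives a section. The resulting conic has the rational point $z$, and is therefore $\mathbb P^1_k$.

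Suppose $k$ is finite. Lift the Frobenius $F\in\Gamma\cong\widehat{\mathbb Z}$ to $e\in E$. For some $\ell>0$ both $e^\ell$ and $F^\ell$ fix $D$ pointwise, and then $e^\ell=F^\ell$. So $F\mapsto e$ extends to a section, and the resulting conic is $\mathbb P^1_k$ by (B).

(b) The divisor $D_0\subset X$ is geometrically reduced, so its points are $K$-rational. Hence the isomorphism $(X,D_0)_{\bar k}\cong(\mathbb P^1,D)$ is defined over $K$. Under it, $\Gamma$ acts on $X_K$ through elements of $E$. By (1), $\pi$ is then a $k$-morphism $X\to C$.

The vector bundle $V=\pi_*\mathcal O_X$ on $C$ has rank $N$, and Riemann–Roch gives
$$\deg V+N=\chi(V)=\chi(\mathcal O_X)=1 .$$
So $\det V$ has odd degree $1-N$, and (B) applies. ∎

## 4. Proof of Theorem 2(a) and (b)

Assume throughout this section that $C(k)=\emptyset$. Then (1) and (B) give the following parity principle.

> **(P)** A finite $E$-stable set $S\subset\mathbb P^1(\bar k)$ with $\pi(S)\subset C(K)$ consists of an even number of $G$-orbits.

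Indeed, $\pi(S)$ is a divisor on $C$ whose degree is the number of orbits.

**Lemma 4.** *The order $N$ is prime to $p$, and in a suitable coordinate over $K$ we have $G=\mu_N=\{x\mapsto\zeta x:\zeta^N=1\}$.*

*Proof.* Over $\bar k$, a non-trivial element of $G$ is conjugate to a translation or to a scaling. In the first case it has order $p$ and one fixed point. In the second it has order prime to $p$ and two fixed points. The fixed points are the roots of a binary quadratic form over $K$. So they are $K$-rational, except possibly when $p=2$ and the root is double.

Suppose $p$ divides $N$. Let $S$ be the set of fixed points of elements of order $p$. It is $E$-stable because $E$ normalizes $G$. Let $T$ be a Sylow $p$-subgroup of $G$, and let $g$ be an element of order $p$ in the centre of $T$, with fixed point $z$. Then $T$ fixes $z$. Every element of order $p$ is conjugate into $T$, so $S$ is the single orbit $Gz$.

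This contradicts (P), provided $\pi(z)\in C(K)$. That is clear if $z$ is $K$-rational. Otherwise $p=2$ and $z\neq\infty$, so $g(\infty)\ne\infty$. The $g$-invariant function $h=x+g(x)$ then has degree $2$, and so generates $K(x)^{\langle g\rangle}$. Thus $\pi$ factors through $h$ over $K$. Since $h(z)=2z=0$, again $\pi(z)\in C(K)$.

Hence $N$ is prime to $p$. We may assume $N>1$. Now let $S\subset\mathbb P^1(K)$ be the $E$-stable set of all fixed points of non-trivial elements of $G$, and let $r$ be the number of $G$-orbits in $S$. Burnside's orbit-counting formula gives
$$rN=|S|+2(N-1).$$
Since $2\le|S|\le2(N-1)$, we get $2\le r<4$. By (P), $r=2$, and so $|S|=2$. Move $S$ to $\{0,\infty\}$. Every element of $G$ fixes both points, so $G=\mu_N$. ∎

We use this coordinate from now on. If $N>1$, the set $\{0,\infty\}$ is $E$-stable.

**Lemma 5.** *If $N>1$, then $n=2jN+\varepsilon$ with $j\ge2$ and $\varepsilon\in\{0,2\}$. If $N=1$, then $n$ is even and at least $6$.*

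*Proof.* Let $N>1$. By (P), the set $D\cap\{0,\infty\}$ has $\varepsilon\in\{0,2\}$ points, and $D\smallsetminus\{0,\infty\}$ consists of an even number $2j$ of orbits, each of size $N$. Since $n\ge3$, we have $j\ne0$. If $j=1$, call the two orbits $\alpha\mu_N$ and $\beta\mu_N$. Then $x\mapsto\alpha\beta/x$ preserves $D$ and is not in $\mu_N$, a contradiction.

Let $N=1$. Then $n$ is even by (P). If $n=4$, we may take $D=\{0,\infty,\alpha,\beta\}$, and the same map gives a contradiction. ∎

**Lemma 6.** *If $N$ is odd, then $D$ descends to $C$.*

*Proof.* By (1), $\pi(D)$ is $\Gamma$-stable. If $N=1$, then $\pi$ is an isomorphism and we are done.

Let $N>1$. The points $\pi(0),\pi(\infty)$ form a $\Gamma$-stable pair, and neither is rational. So they are conjugate points defined over a quadratic extension $k'\subset K$. Choose a coordinate $y$ on $C_{k'}\cong\mathbb P^1_{k'}$ with zero $\pi(0)$ and pole $\pi(\infty)$. Its conjugate $\bar y$ has the opposite divisor, so $y\bar y=b$ for some $b\in k^*$. Put
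$$w=b^{(1-N)/2}\,y^N .$$
Then $w\bar w=b$ as well. So the map $\varphi:C_{k'}\to C_{k'}$ given by $y\mapsto w$ commutes with conjugation, and is defined over $k$.

The function $y\circ\pi$ has divisor $N(0)-N(\infty)$, so it is a constant times $x^N$. Since $N$ is prime to $p$, we can rescale $x$ over $K$ so that $y\circ\pi=b^{(1-N)/2}x^N$. The isomorphism $\psi:C_K\to\mathbb P^1_K$ given by $x=y$ then satisfies $\pi\circ\psi=\varphi$. Hence $\psi^{-1}(D)=\varphi^{-1}(\pi(D))$ is a $\Gamma$-stable subset of $C(K)$. ∎

If $D$ does not descend to $\mathbb P^1_k$, then $C(k)=\emptyset$ by Lemma 3(a). Lemmas 4 and 5 now give Theorem 2(a), and Lemmas 5 and 6 give Theorem 2(b). ∎

## 5. Proof of Theorem 2(c)

By (C), choose a conic $Y:u^2-av^2=bw^2$ with no $k$-point. Then $k$ is infinite and $a$ is not a square. The function $y=(u+\sqrt a\,v)/w$ is a coordinate on $Y_K$, and its conjugate is $b/y$. In this coordinate, $\sigma\in\Gamma$ acts on $Y(K)$ by $y\mapsto\sigma(y)$ if it fixes $\sqrt a$, and by $y\mapsto b/\sigma(y)$ otherwise.

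For $c\in k^*$ put
$$f(y)=\sqrt a\,\Bigl(y^j-\frac{b^j}{y^j}\Bigr)+y+\frac by-c. \tag{2}$$
This function on $Y$ is invariant under conjugation, so it is defined over $k$. Its derivative does not depend on $c$, and is non-zero because it has constant term $1$. So for all but finitely many $c$, the function $f$ has $2j$ simple zeros, which lie in $K^*$. Fix such a $c$, and let
$$D=\{x\in K^*: f(x^m)=0\},\quad\text{together with }0\text{ and }\infty\text{ if }\varepsilon=2 .$$
Then $|D|=2jm+\varepsilon$ and $\mu_m\subset G$.

**Step 1: the field of moduli is $k$.** Let $q:\mathbb P^1_K\to Y_K$ be the map $y=x^m$. Choose $\beta\in K$ with $\beta^m=b$. For $\sigma\in\Gamma$, put $e_\sigma(z)=\sigma(z)$ if $\sigma$ fixes $\sqrt a$, and $e_\sigma(z)=\beta/\sigma(z)$ otherwise. Then, for the Galois action on $Y$,
$$q(e_\sigma z)=\sigma q(z). \tag{3}$$
The set $D$ is the preimage under $q$ of a $\Gamma$-stable set, namely the zeros of $f$, together with its poles if $\varepsilon=2$. So $e_\sigma$ preserves $D$. Hence $(*)$ holds and $k(D)=k$. The notation of §3 applies, and $e_\sigma\in E$.

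**Step 2: the centralizer of $\iota:x\mapsto-x$ in $G$ is $\mu_m$.** An element $g$ of the centralizer preserves $\{0,\infty\}$, so $g(x)=\lambda x^{\pm1}$. Put $\nu=\lambda^m$. The Laurent polynomials $f(\nu y^{\pm1})$ and $f(y)$ have the same divisor and the same non-zero constant term. So they are equal.

For the sign $+$, the coefficient of $y$ gives $\nu=1$, so $g\in\mu_m$. For the sign $-$, it gives $\nu=b$. The coefficient of $y^j$ then gives $-\sqrt a=\sqrt a$, which is false.

**Step 3: the index $[G:\mu_m]$ is odd.** The involution $\iota$ acts on $G/\mu_m$ by left multiplication. It fixes $g\mu_m$ exactly when $g^{-1}\iota g\in\mu_m$. Since $\iota$ is the only involution in $\mu_m$, this means that $g$ centralizes $\iota$. By Step 2 there is exactly one fixed coset, so the number of cosets is odd.

**Step 4: conclusion.** Since $q$ is the quotient by $\mu_m$, we have $\pi=\rho\circ q$, where $\rho:Y_K\to C_K$ has odd degree $[G:\mu_m]$. By (1) and (3), $\rho$ is defined over $k$. A rational point of $C$ would pull back to a divisor of odd degree on $Y$, contrary to (B). So $C(k)=\emptyset$.

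By Lemma 4, $G$ is cyclic, so $G=\mu_m$ by Step 2. Since $m$ is even, Lemma 3(b) shows that $D$ descends to no conic over $k$. ∎

**Example.** Take $k=\mathbb R$, $a=b=-1$ and $m=j=2$. For all but finitely many real $c$, the eight roots of
$$i(x^8-1)+x^6-cx^4-x^2$$
have field of moduli $\mathbb R$ and descend to no real conic. Adding $0$ and $\infty$ gives an example with ten points.
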